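\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{add}[thm]{Addendum}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\half}{\tfrac{1}{2}}

\begin{document}

\title[Product $2$-handles]{Product $2$-handles and Gay's theorems on
transverse links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57R17, 57R65; Secondary 53D35}
\keywords{Symplectic handle, symplectic cut, transverse link, fibered
link, convexity, concavity}

\begin{abstract}
Gay proved that symplectic $2$-handles attached along a suitably
fibered transverse link, with framings above those of the fibration,
turn a convex boundary into a concave one. We give a short direct
proof. The handle is a product of two disks cut out of the
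symplectization, and concavity comes down to two inequalities for one
vector field. A wider handle of the same kind gives Gay's companion
theorem, in which the new boundary is weakly convex. In both cases we
recover his description of the new contact structure.
\end{abstract}

\maketitle

\section{Results and Motivation}
\label{S:Results}

One way to build a closed symplectic $4$-manifold is to glue a piece
with convex boundary to a piece with concave boundary. The handles of
Weinstein~\cite{Weinstein} and Eliashberg~\cite{EliashStein} supply
many convex pieces, and Gay~\cite{Gay} showed that $2$-handles along
transverse links can turn a convex piece into a concave one. The
purpose of this paper is to give a simpler proof of that result and,
with the same handle, of the other main theorem of~\cite{Gay}.

A {\em symplectic dilation} is a vector field $Z$ for which
$\imath_Z\omega$ is a primitive of the symplectic form $\omega$. The
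boundary of $(X,\omega)$ is {\em convex} if some dilation defined near
it points transversely outward, and {\em concave} if some dilation
points transversely inward. In the convex case $\imath_Z\omega$
restricts to a positive contact form on $\partial X$, the {\em induced
form}. The boundary is {\em weakly convex} if it carries a positive
contact structure on which $\omega$ is nondegenerate.

\subsection{Theorems and Definitions}
Throughout, $(X,\omega)$ is a compact symplectic $4$-manifold with
convex boundary $M$, the induced form is $\alpha$, and $L\subset M$ is
a link transverse to $\xi=\ker\alpha$ and equipped with a framing $F$.
The terms in the two statements are defined afterwards.

\begin{thm}[Gay] \label{T:Weak}
Suppose that $L$ is fat with respect to $F$. After enlarging
$(X,\omega)$ in a neighborhood of $L$, one can attach $2$-handles along
$L$ with framing $F$ so as to obtain a symplectic manifold
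$(Y,\eta)\supset(X,\omega)$ with weakly convex boundary.
\end{thm}

\begin{thm}[Gay] \label{T:Concave}
Suppose that $L$ is nicely fibered and that $F$ is positive with
respect to the fibration. After enlarging $(X,\omega)$, one can attach
$2$-handles along $L$ with framing $F$ so as to obtain a symplectic
manifold $(Y,\eta)\supset(X,\omega)$ with concave boundary.
\end{thm}

The flow of the dilation identifies a collar of $M$ with
$(1-\epsilon,1]\times M$, with first coordinate $s$, in such a way that
\[
  \omega=d\theta, \qquad \theta=s\alpha .
\]
The same formula extends $\omega$ to
$\hat X=X\cup([1,\infty)\times M)$. To {\em enlarge} $X$ is to replace
it by $X\cup\{1\le s\le e^h\}\subset\hat X$ for a smooth function
$h\ge0$ on $M$. This replaces $\alpha$ by $e^h\alpha$. The enlargement
takes place {\em in} a set if $h$ is supported there. After enlarging
we use the symbols $X$, $\alpha$ and $s$ for the new objects, so that
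the boundary is always $\{s=1\}$.

Let $K$ be a component of $L$. An oriented identification of a
neighborhood $\nu$ of $K$ with the product of an open disk and a circle
gives {\em polar coordinates} $(r,\mu,\lambda)$, where $K=\{r=0\}$ and
$\mu,\lambda\in\mathbb{R}/2\pi\mathbb{Z}$. The longitudes of slope
$d\mu/d\lambda=n$ define a framing, written $F_\mu+n$. The coordinates
are {\em almost normal} if, away from $K$, the planes $\xi$ are spanned
by $\partial_r$ and $m(r)\partial_\mu+\partial_\lambda$ for some
function $m$. Then $m'>0$ by the contact condition, and $m\to-\infty$
as $r\to0$. (The normal coordinates of~\cite{Gay} also fix a
parametrization of $r$, which we will not need.)

\begin{defn} \label{D:Fat}
The link $L$ is {\em fat with respect to $F$} if its components have
disjoint neighborhoods with almost normal coordinates, in each of which
$m$ attains the value $n$ determined by $F=F_\mu+n$.
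\end{defn}

\begin{defn} \label{D:Nice}
The link $L$ is {\em nicely fibered} if there are a fibration
$p\colon M\setminus L\to S^1$ and a contact vector field $V$ on $M$,
transverse both to $\xi$ and to the fibers, such that the following
hold in some almost normal coordinates near each component $K$.
\begin{enumerate}
\item $V$ is a constant linear combination of $\partial_\mu$ and
$\partial_\lambda$, and $dp=C_0\,d\mu+D_0\,d\lambda$ with $C_0$ and
$D_0$ constant.
\item The characteristic foliation of the fibers points toward $K$.
This means that $\alpha\wedge\beta\wedge dr<0$ when $\alpha$ and
$\beta$ are defining forms for $\xi$ and for the fibers, both positive
on $V$.
\end{enumerate}
The framing $F$ is {\em positive with respect to the fibration} if at
each component $C_0\ne0$ and $F=F_\mu+n$ with $n>-D_0/C_0$.
\end{defn}

These conditions are preserved by reparametrizing $r$, by reversing
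both angles, and by replacing $\mu$ with $\mu-n\lambda$. Using the last
change, {\em we assume from now on that $F=F_\mu$ at every component}.

\subsection{Discussion}
Gay's proof of theorem~\ref{T:Concave} passes through boundaries that
are partly convex and partly concave. He introduces contact pairs,
proves that they determine symplectic germs, builds a handle whose free
boundary is transverse to two vector fields at once, and deforms the
boundary near $L$ until it matches this handle. The later treatments
known to us~\cite{GayStipsicz,EMPR,Chen} rely on his construction.

The proof below uses none of these four steps. Apart from its cocore,
our handle is a subset of $\hat X$, so there is nothing to match. We
subtract from $\theta$ a large multiple $\beta$ of $dp$, equal to
$C\,d\mu+D\,d\lambda$ near $K$. The handle has a height and a width.
Taking the height to be $D$ makes $\theta-\beta$ smooth along the new
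boundary, and taking the width less than $C$ makes the corresponding
dilation point inward. In particular, if $V$ is already the Reeb field
of $\alpha$, no enlargement is needed at all.

The ingredients have earlier sources. The choice of the contact form
with Reeb field $V$, the form $\beta-\alpha$, and the determination of
the signs of $C$ and $D$ are from~\cite{Gay}, and on the handle our
dilation is the negative of Gay's contraction. Handles with free
boundary a circle times a symplectic disk were used for the page
framing by Eliashberg~\cite{EliashFill}. Wendl~\cite{Wendl} used such
handles to produce weakly convex boundaries, and our proof of
theorem~\ref{T:Weak} is a variant of these constructions. The closest
argument is that of Gay and Stipsicz~\cite[Theorem~2.1]{GayStipsicz}.
They attach such handles with the page framing to part of a binding,
subtract a closed $1$-form, and obtain a {\em convex} boundary when the
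width is {\em greater} than $C$; for concave boundaries they
quote~\cite{Gay}. We close up the handle by Lerman's symplectic
cut~\cite{Lerman}, and the view of dilations as radial fields in a
moment plane comes from Symington~\cite{Symington}; see~\cite{LiMak}
for its use with concave plumbings. Our contribution is the observation
that a thin product handle, taken inside the symplectization, proves
theorem~\ref{T:Concave} directly and in full.

\subsection{Outline}
Section~\ref{S:Handle} constructs the handle. Sections~\ref{S:Weak}
and~\ref{S:Concave}, which are independent of each other, prove the two
theorems. No result from the papers just cited is used in the proofs.

\section{Construction of a Handle}
\label{S:Handle}

We work near one component $K$ of $L$; different components are treated
in disjoint neighborhoods, each with its own constants. Call a positive
contact form {\em standard} on $\nu$ if
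\[
  \alpha=\rho\,d\mu+\sigma(\rho)\,d\lambda,
  \qquad \rho=\half r^2\in[0,\rho_0).
\]
The contact condition then reads $\sigma-\rho\sigma'>0$. In particular
$\sigma(0)>0$.

In almost normal coordinates, any contact form for $\xi$ that is
invariant under $\partial_\mu$ and $\partial_\lambda$ can be made
standard near $K$ by a change of coordinates that keeps $F_\mu$.
Indeed, the form is $\rho\,d\mu+\sigma\,d\lambda$ with $\rho=r^2u$,
where $u$ and $\sigma$ are smooth radial functions on the disk, and the
contact condition along $K$ is $u\sigma>0$. Reversing both angles if
necessary, we have $u>0$ on $K$. Then $\sqrt{2\rho}=r\sqrt{2u}$ serves
as a new radial coordinate near $K$, and as far out as $d\rho/dr$ stays
positive.

Now suppose that the induced form is standard on $\nu$. On the part of
$\hat X$ over $\nu$ put $x=s\rho$ and $y=s\sigma(\rho)$, so that
\begin{equation} \label{E:Model}
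  \theta=x\,d\mu+y\,d\lambda, \qquad
  \omega=dx\wedge d\mu+dy\wedge d\lambda .
\end{equation}
Choose a {\em width} $\delta$ and a {\em height} $D$ with
\begin{equation} \label{E:Size}
  0<\delta<\rho_0, \qquad D>\sigma \ \text{ on } [0,\delta],
\end{equation}
and consider the column $P=\{s\ge1,\ x\le\delta,\ y<D\}\subset\hat X$.
See figure~\ref{F:Handles}.

\begin{lemma} \label{L:Handle}
The functions $z=\sqrt{2x}\,e^{i\mu}$ and
$w=\sqrt{2(D-y)}\,e^{-i\lambda}$ define a symplectomorphism from $P$
onto $H\setminus\{w=0\}$, where
\[
  H=\bigl\{(z,w)\in\mathbb{C}^2 \bigm| \half|z|^2\le\delta,\ \
  \half|w|^2\le D-\sigma(\half|z|^2)\bigr\}
\]
has the standard symplectic form. Adding the disk $H\cap\{w=0\}$ to
$X\cup P$ gives a symplectic manifold $X\cup H$, in which $H$ is a
$2$-handle attached along $K$ with framing $F_\mu$.
\end{lemma}

\begin{proof}
Since $z=\sqrt{s}\,re^{i\mu}$, the functions $(s,z,\lambda)$ identify
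$\{s\ge1,\ x\le\delta\}$ with the product of $[1,\infty)$, a disk and a
circle. For fixed $z$, the function $y=s\sigma(x/s)$ has
$s$-derivative $\sigma-\rho\sigma'>0$ and runs from $\sigma(x)$ to
$\infty$. So $(z,w)$ is a diffeomorphism from $P$ onto
$H\setminus\{w=0\}$. It pulls the standard form back to
$dx\wedge d\mu+d(D-y)\wedge d(-\lambda)=\omega$.

By~\eqref{E:Size}, rescaling $w$ identifies $H$ with a product of two
disks. It meets $X$ in the union of the boundaries of the disks
$\{z=\text{const}\}$. These boundary circles are $K$ and its parallels
with $\mu$ constant, so the framing is $F_\mu$.
\end{proof}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1.15,>=stealth]
\begin{scope}
\fill[gray!20] (0,1)--(1.5,-0.5)--(1.5,2)--(0,2)--cycle;
\draw[->] (0,0)--(2.7,0) node[right] {$x$};
\draw[->] (0,-1)--(0,2.5) node[above] {$y$};
\draw (0,1)--(1.5,-0.5);
\draw[very thick] (1.5,2)--(1.5,-0.5)--(2,-1) node[right] {$s=1$};
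\draw[dashed] (0,2) node[left] {$D$} --(1.5,2);
\node[left] at (0,1) {$K$};
\node at (0.8,1.2) {$H$};
\node[right] at (1.5,1.2) {$x=\delta$};
\end{scope}
\begin{scope}[xshift=5cm]
\fill[gray!20] (0,1)--(0.6,0.8)--(0.6,2)--(0,2)--cycle;
\draw[->] (0,0)--(3.2,0) node[right] {$x$};
\draw[->] (0,-1)--(0,2.5) node[above] {$y$};
\draw (0,1)--(0.6,0.8);
\draw[very thick] (0.6,2)--(0.6,0.8)--(2.1,0.3) node[right] {$s=1$};
\draw[dashed] (0,2) node[left] {$D$} --(0.6,2);
\node[left] at (0,1) {$K$};
\node at (0.3,1.45) {$H$};
\fill (2,2) circle (1.3pt) node[right] {$(C,D)$};
\draw[->] (2,2)--(0.7,1.65);
\draw[->] (2,2)--(0.75,0.93);
\draw[->] (2,2)--(1.65,0.57);
\end{scope}
\end{tikzpicture}
\caption{The wide handle of theorem~\ref{T:Weak} and the thin handle of
theorem~\ref{T:Concave}. The $\lambda$-circles collapse over the dashed
edge, and the new boundary is drawn thick.}
\label{F:Handles}
\end{center}
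\end{figure}

The boundary of $X\cup H$ consists of the {\em old face}, which is
$M\setminus\{\rho<\delta\}$, and the {\em free face}
$\{x=\delta\}\subset H$. They meet along the {\em corner}, the torus
$\{x=\delta,\ s=1\}$. Near the corner $(x,s,\mu,\lambda)$ are
coordinates on $\hat X$, and $X\cup H$ is
$\{s\le1\}\cup\{x\le\delta\}$. Round the corner inside $\hat X$, using
a short convex arc in the quadrant $\{x\ge\delta,\ s\ge1\}$ of the
$(x,s)$-plane. Let $(Y,\eta)$ be the result of doing all this at every
component of $L$, and let $L'\subset\partial Y$ be the union of the
belt circles $\{x=\delta,\ w=0\}$. Write $R$ for the Reeb field of
$\alpha$, lifted to each level of $s$.

\begin{lemma} \label{L:Signs}
Let $Z$ be a vector field and let $\gamma=\imath_Z\eta$. Then $Z$
points out of $Y$ on the old face wherever $\gamma(R)>0$, and on the
free face wherever $\gamma(\partial_\mu)>0$. If $Z$ is defined near the
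corner and both inequalities hold on the corner, then $Z$ points out of
$Y$ along any sufficiently small rounding. With the inequalities
reversed, $Z$ points into $Y$.
\end{lemma}

\begin{proof}
We have $\imath_R\eta=-ds$ and $\imath_{\partial_\mu}\eta=-dx$, so
$ds(Z)=\gamma(R)$ and $dx(Z)=\gamma(\partial_\mu)$. The outward
conormal is $ds$ on the old face, $dx$ on the free face, and a nonzero
combination $a\,dx+b\,ds$ with $a,b\ge0$ on the rounding.
\end{proof}

\section{Wide handles and proof of theorem~\ref{T:Weak}}
\label{S:Weak}

The form $\theta$ does not extend over $L'$, because the coefficient of
$d\lambda$ tends to $D$ there and not to $0$. Fatness lets us put the
corner where this coefficient is negative, and then we can make it
increase to $0$ instead.

\begin{proof}[Proof of theorem~\ref{T:Weak}]
Take the neighborhoods of definition~\ref{D:Fat}. Since $F=F_\mu$, the
function $m$ attains $0$ on each of them. Shrink each so that also
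$m<1$. Then $\partial_\mu+\partial_\lambda$ is transverse to $\xi$, and
the contact form equal to $1$ on it is
\[
  \alpha_1=\frac{d\mu-m\,d\lambda}{1-m}.
\]
Reversing both angles if necessary, $\alpha_1=f\alpha$ with $f>0$. Let
$\chi\ge0$ have compact support in $\nu$ and equal $1$ near the solid
torus $\{m\le0\}$, and choose a constant $k$ with $kf\ge1$ on the
support of $\chi$. Enlarge $X$ using $h=\chi\log(kf)$. On a
neighborhood of $\{m\le0\}$ the induced form is now
\[
  \alpha=\rho\,d\mu+(k-\rho)\,d\lambda, \qquad \rho=\frac{k}{1-m}.
\]
As $m'>0$, this form is standard, with $\rho_0>k$.

Attach the handles of section~\ref{S:Handle} with $k<\delta<\rho_0$ and
$D>k$. On the corner $y=k-\delta<0$, so we can fix $y_0<0$ and round
inside $\{y<y_0\}$. Since $y_0<0$, there is a smooth function $g$ with
\[
  g'>0, \qquad g(y)=y \ \text{ for } y\le y_0, \qquad
  g(y)=y-D \ \text{ near } y=D .
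\]
Define $\alpha_Y=\delta\,d\mu+g(y)\,d\lambda$ on the free face, and
$\alpha_Y=\theta|_{\partial Y}$ on the rest of $\partial Y$. The two
formulas agree on the part of the free face where $y\le y_0$. Near $L'$
we have $\alpha_Y=\delta\,d\mu+\half|w|^2\,d\arg w$, so $\alpha_Y$ is
smooth.

On the free face, which is oriented by $d\mu\wedge\eta$, we have
$\alpha_Y\wedge\eta=\delta\,d\mu\wedge\eta>0$ and
$d\alpha_Y=g'(y)\,\eta$. On the rest of $\partial Y$ we have
$d\alpha_Y=\eta$. There the dilation dual to $\theta$ points outward by
lemma~\ref{L:Signs}, since $\theta(R)=s$ and $\theta(\partial_\mu)=x$,
and so again $\alpha_Y\wedge\eta>0$. Thus $\xi_Y=\ker\alpha_Y$ is a
positive contact structure on which $\eta$ is nondegenerate.
\end{proof}

On the tori around $L'$, the planes $\xi_Y$ cut out lines of slope
$-g(y)/x$. This slope increases from $0$ as we leave $L'$, and it
equals $m$ on the old face. Matching tori of equal slope therefore
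identifies $(\partial Y\setminus L',\xi_Y)$ with the complement in
$(M,\xi)$ of the solid tori $\{m\le0\}$. This is the contact surgery
described in~\cite{Gay}, now called admissible transverse
surgery~\cite{BaldwinEtnyre}.

\section{Concavity via thin handles along fibered links}
\label{S:Concave}

We prove theorem~\ref{T:Concave} together with Gay's description of the
new contact form. Change the signs of $V$ and $p$ on components of $M$
as needed, so that $\alpha(V)>0$ and $dp(V)>0$. Following the sign
convention of~\cite{Gay}, an inward dilation $Z$ induces the negative
contact form $\alpha_Y^-=-\imath_Z\eta|_{\partial Y}$.

\begin{add}[Gay] \label{A:Concave}
In theorem~\ref{T:Concave} one can arrange that
$\phi^*\alpha_Y^-=c\,dp-e^h\alpha$, where $\alpha$ is the original
induced form, $c$ is a constant, $\tau$ is a closed tubular
neighborhood of $L$, $h\ge0$ is a function on $M\setminus\tau$, and
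$\phi\colon M\setminus\tau\to\partial Y\setminus L'$ is a
diffeomorphism.
\end{add}

\begin{proof}[Proof of theorem~\ref{T:Concave} and
addendum~\ref{A:Concave}]
Scale $V$ by a positive constant so that $\alpha(V)\le1$, and enlarge
$X$ by the factor $1/\alpha(V)$. Now $\alpha(V)=1$, and since $V$ is a
contact vector field it is the Reeb field $R$. Near each component of
$L$, both $\xi$ and $V$ are invariant under $\partial_\mu$ and
$\partial_\lambda$. Hence so is $\alpha$, and we may take it to be
standard there.

Let $\beta=c\,dp$ for a constant $c>0$, and write
$\beta=C\,d\mu+D\,d\lambda$ near a component $K$. Condition~(2) of
definition~\ref{D:Nice} says that $\rho D-\sigma C<0$, and letting
$\rho\to0$ gives $C\ge0$. Positivity of the framing $F_\mu$ says that
$C\neq0$ and $D/C>0$. So $C>0$ and $D>0$.

The positive function $dp(R)$ is constant near each component of $L$,
so it is bounded away from $0$. Fix $c$ so large that
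\[
  \beta(R)>1 \ \text{ on } M\setminus L, \qquad
  D>\sigma(0) \ \text{ at every component}.
\]
At each component attach the handle of height $D$ and width $\delta$,
where $\delta<C$ is small enough for~\eqref{E:Size} to hold.

Pull $\beta$ back to the part of $\hat X$ over $M\setminus L$ and put
$\gamma=\theta-\beta$. This is a primitive of the symplectic form,
because $\beta$ is closed. On a handle, \eqref{E:Model} gives
\[
  \gamma=(x-C)\,d\mu+(y-D)\,d\lambda
        =(\half|z|^2-C)\,d\arg z+\half|w|^2\,d\arg w ,
\]
which extends smoothly across $w=0$ wherever $z\ne0$. So $\gamma$ is
defined on a neighborhood of all of $\partial Y$. Finally,
\[
  \gamma(R)=1-\beta(R)<0 \ \text{ on the old face}, \qquad
  \gamma(\partial_\mu)=\delta-C<0 \ \text{ on the free face}.
\]
By lemma~\ref{L:Signs}, if the roundings are small, the dilation $Z$
with $\imath_Z\eta=\gamma$ points into $Y$ everywhere on $\partial Y$.
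This proves the theorem.

For the addendum, move away from $L'$ along the free face and the
rounding. The positive functions $x$ and $s$ are respectively
nondecreasing and nonincreasing, and they are never both stationary. So
$\rho=x/s$ increases with positive derivative, starting from a limit
$\rho_*>0$ at $L'$. Hence $\partial Y\setminus L'\subset\hat X$ is the
graph of a smooth function $s=f\ge1$ over $M\setminus\tau$, where
$\tau$ is the union of the solid tori $\{\rho\le\rho_*\}$. The graph
map $\phi$ satisfies
$\phi^*\alpha_Y^-=\phi^*(\beta-\theta)=c\,dp-f\alpha$, and $f\alpha$ is
the original induced form multiplied by a function that is at least
$1$.
\end{proof}

\subsection{An example}
For the unknot the whole construction is visible in one polygon. Let
$X$ be the unit ball in $\mathbb{C}^2$, with polar coordinates
$(r_j,\varphi_j)$ on the factors, and put $x_j=\half r_j^2$. Take
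$K=\{r_1=0\}\subset S^3$, the fibration $p=\varphi_1$, and a framing
$n\ge1$. Then $\mu=\varphi_1-n\varphi_2$ and $\lambda=\varphi_2$, so
\[
  x=x_1, \qquad y=nx_1+x_2, \qquad C=c, \qquad D=nc,
\]
and any $c>\half$ will do. Before rounding, $Y$ lies over the part of
the triangle $\{x_1\ge0,\ x_2\ge0,\ nx_1+x_2\le nc\}$ where
$x_1+x_2\le\half$ or $x_1\le\delta$. The dilation $Z$ is the radial
field centered at the omitted vertex $(c,0)$. The manifold $Y$ is the
disk bundle of Euler number $n$ over $S^2$, and for $n=1$ it is the
complement of a star-shaped ball in $\mathbb{CP}^2$.

\end{document}
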